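\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Metastable states for nonlocal anisotropic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three-dimensional energies with quadratic attraction and anisotropic Coulomb repulsion. If the repulsive potential has positive Fourier transform, the energy is strictly convex and its minimiser is the uniform distribution on an ellipsoid. We prove that the ellipsoid need not be the only stable equilibrium. For every $n$ we construct a finite sum of Newtonian potentials, in different Euclidean metrics, whose energy has an $n$-parameter family of strict local minimisers for the $\infty$-Wasserstein distance. Each consists of a main body and $n$ separate droplets, has an $L^2$ density, and is a steady state of the aggregation equation. For every large number of particles, the particle system stays trapped near such a state for an open set of initial positions. The same holds for Riesz exponents slightly above the Coulomb one.
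\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stable equilibria of the nonlocal, \emph{anisotropic} energy
\begin{equation}\label{I}
I(\mu)=\iint W(x-y)\,d\mu(x)d\mu(y)+\int|x|^2\,d\mu(x),\qquad \mu\in\mathcal P(\R^3).
\end{equation}
Here $W(x)=|x|^{-s}\kappa(x/|x|)$ for $x\neq0$, $W(0)=+\infty$, and $\kappa$ is even, smooth and positive. The main case is the Coulomb one, $s=1$. On measures with barycentre at the origin, $I$ agrees with the attractive/repulsive energy
\begin{equation}\label{calI}
\mathcal I(\mu)=\iint\Big(W(x-y)+\frac12|x-y|^2\Big)\,d\mu(x)d\mu(y).
\end{equation}

Global minimisers are well understood under the single hypothesis $\widehat W>0$, which makes $I$ strictly convex. For $s=1$ the minimiser is the uniform distribution on an ellipsoid \cite{CS3d,MMRSV}, and for $0<s<3$ its support is still an ellipsoid \cite{FMMRSV}. Cristoferi, Mora and Scardia \cite{CMS} proved that, for $s=1$, ellipsoids also minimise $\mathcal I$ among sets of prescribed mass, whenever an optimal set exists.

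The particles that these energies describe move continuously, according to
\begin{equation}\label{ode}
\dot X_i=-\frac1N\sum_{j\neq i}\nabla W(X_i-X_j)-X_i,\qquad i=1,\dots,N,
\end{equation}
or, in the continuum description, to the aggregation equation
\begin{equation}\label{pde}
\partial_t\mu=\operatorname{div}(\mu\nabla V_\mu),\qquad V_\mu:=W*\mu+\tfrac12|x|^2 .
\end{equation}
One would like to know whether $\widehat W>0$ also forces these evolutions to select the ellipsoid. Convexity does not decide this, because a linear interpolation of measures makes mass jump over finite distances. The notion of local minimality suited to continuous motion is that of \cite{BCLR}, based on the $\infty$-Wasserstein distance $d_\infty$. Recall that $d_\infty(\mu,\nu)\le r$ if $\mu$ can be transported onto $\nu$ without moving any point by more than $r$.

We show that the answer is negative, already for potentials of the form
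\begin{equation}\label{W}
W(x)=\sum_{j}|M_jx|^{-s},
\end{equation}
where the sum is finite and the matrices $M_j$ are symmetric and positive definite. For these potentials $W$ and $\widehat W$ are positive and real-analytic away from the origin. Set
$$
\Sigma_n:=\{\alpha\in(0,1)^{n+1}:\ \alpha_0+\dots+\alpha_n=1\}.
$$

\begin{theorem}\label{main}
For every $n\ge1$ there exist matrices $M_1,\dots,M_{7n+15}$, an exponent $s_0\in(1,\frac54)$, pairwise disjoint open sets $O_0,\dots,O_n\subset\R^3$, and a nonempty relatively open set $\mathcal S\subset\Sigma_n$ with the following property. Let $s\in[1,s_0)$, let $W$ be given by \eqref{W}, and let $\alpha\in\mathcal S$. Then there is $\mu\in\mathcal P(\R^3)$ such that:
\begin{enumerate}
\item[(i)] $\supp\mu$ is a compact subset of $O_0\cup\dots\cup O_n$, and $\mu(O_k)=\alpha_k$ for every $k$;
\item[(ii)] there is $r>0$ such that $I(\nu)>I(\mu)$ whenever $0<d_\infty(\nu,\mu)<r$;
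\item[(iii)] $\mu\in L^2(\R^3)$, $V_\mu\in C^0\cap H^1_{\rm loc}(\R^3)$, and $\nabla V_\mu=0$ $\mu$-a.e. Thus $\mu$ is a steady state of \eqref{pde}.
\end{enumerate}
\end{theorem}

These measures have disconnected support, so none of them is the global minimiser. They are local minimisers of $\mathcal I$ too, strict up to translations. Indeed, (ii) applied to translates shows that $\mu$ has barycentre $0$, and centring a competitor $\nu$ moves it by at most $d_\infty(\nu,\mu)$.

The second result says that these states capture the particle dynamics.

\begin{theorem}\label{main2}
Let $W$ and $\mu$ be as in Theorem~\ref{main}. For every sufficiently large $N$ there is a nonempty open set $\mathcal B_N\subset(\R^3)^N$ such that solutions of \eqref{ode} starting in $\mathcal B_N$ exist and remain in $\mathcal B_N$ for all $t\ge0$. For every choice of $X^N\in\mathcal B_N$, the empirical measures $\frac1N\sum_i\delta_{X^N_i}$ converge narrowly to $\mu$ as $N\to\infty$.
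\end{theorem}

\subsection{Motivation and comparison with the radially symmetric case}
For the Newtonian potential, bounded and compactly supported solutions of \eqref{pde} converge to the uniform distribution on a ball \cite{BLL}. For radial potentials with strictly convex energy, in dimension at least two, Carrillo and Shu \cite{CSrad} proved that compactly supported $d_\infty$-local minimisers are radial, and deduced uniqueness for a range of power laws. Their argument compares a measure with its rotations, so it does not apply to \eqref{I}. They also gave a one-dimensional example of non-uniqueness, for a potential designed to have wells \cite[Remark~3.5]{CSrad}.

The closest work in the anisotropic setting is by Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS}. In dimension three, for $1<s<3$, they prove that the minimiser is the only bounded continuous steady state, provided that the inverse of $\mu\mapsto W*\mu$ is a nonlocal diffusion operator with positive kernel. This hypothesis gives a maximum principle, and holds for weak anisotropies. Under a further positivity condition they prove convergence to the minimiser. Theorem~\ref{main} shows that, among compactly supported $L^2$ densities, the positivity of $W$ and $\widehat W$ alone does not give uniqueness, even of locally minimising steady states. Note that each summand in \eqref{W} is radial after a linear change of variables, and has its own maximum principle.

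The droplets do not sit in wells created by the minimising ellipsoid: for $s=1$ its potential is nondecreasing along rays outside the ellipsoid \cite{MMRSV}, so it never pushes mass outwards. They are held in place by the deformation that they themselves induce in the main body.

\subsection{Method of proof}
As in \cite{CS2d,CS3d}, we write the repulsive energy as a superposition of energies of one-dimensional projections. We first treat a degenerate model with finitely many directions, in which a flat ellipsoid of thickness $2h$ is a minimiser. We add droplets of mass $\e$ at height about $1$, with
$$
h^3\ll\e\ll h^2 .
$$
The main body rearranges to compensate the projections of the droplets, but it is too thin to compensate moments that are cubic in the height. Our choice of directions leaves just two such moments, so the effective interaction between droplets is an explicit polynomial kernel of rank two. At a suitable height this kernel pushes the droplets \emph{away} from the body. Further directions, with small weights, provide convex walls that stop them.

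To make this rigorous we confine each piece by a penalisation, and prove that the penalisation is inactive for small $h$. There is no maximum principle, and the necessary pointwise lower bound on the potential comes from averaging the Euler--Lagrange inequality along segments. Finally, a Fourier estimate that is uniform in the anisotropy shows that the penalisation stays inactive when the degenerate model is approximated by potentials of the form \eqref{W}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} introduces the penalised problem and the effective kernel. The two theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:further} treats the relaxed shape optimisation problem of \cite{CMS} and some consequences for \eqref{pde}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The energy in terms of projections}
For a finite measure $\nu$ we set $\widehat\nu(\xi):=\int e^{-i\xi\cdot x}d\nu(x)$. Given an even, finite, nonnegative measure $\Lambda$ on $\Sp$ and $s\in[1,\frac54]$, let
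$$
Q(\nu):=\frac1{2\pi}\int_{\Sp}\int_\R|r|^{s-1}|\widehat\nu(r\omega)|^2\,dr\,d\Lambda(\omega).
$$
We use two kinds of measures $\Lambda$.

The classical formula for the Riesz energy of $\nu\ge0$ (see \cite{La}) reads
$$
\iint|x-y|^{-s}d\nu d\nu=b_s\int|\xi|^{s-3}|\widehat\nu|^2d\xi,
$$
where $b_s>0$ is continuous in $s$ and both sides may be infinite. Hence, for $W$ as in \eqref{W},
\begin{equation}\label{smooth}
\iint W(x-y)\,d\nu d\nu=Q(\nu),\qquad\text{with}\quad d\Lambda=\pi b_s\sum_j\frac{|M_j^{-1}\omega|^{s-3}}{\det M_j}\,d\mathcal H^2(\omega).
\end{equation}

For $\omega\in\R^3\setminus\{0\}$ let $\pi_\omega\nu$ be the push-forward of $\nu$ under $x\mapsto x\cdot\omega$. Its Fourier transform is $r\mapsto\widehat\nu(r\omega)$. So, for $s=1$ and finitely many vectors $\omega$ with weights $w_\omega>0$,
\begin{equation}\label{atomic}
\sum_\omega w_\omega\|\pi_\omega\nu\|^2_{L^2(\R)}=Q(\nu),\qquad\text{with}\quad\Lambda=\sum_\omega\frac{w_\omega}{2|\omega|}\big(\delta_{\omega/|\omega|}+\delta_{-\omega/|\omega|}\big).
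\end{equation}

Every $\Lambda$ as in \eqref{atomic} is a weak$^*$ limit of measures as in \eqref{smooth}, with $s=1$ and one matrix for each vector. Indeed, let $M$ have eigenvalue $\lambda/\eta$ on a unit vector $e$, and $\lambda$ on $e^\perp$. Its contribution to \eqref{smooth} has density proportional to $(1-(1-\eta^2)(\omega\cdot e)^2)^{-1}$, and its mass can be prescribed by choosing $\lambda$. As $\eta\to0$ this function stays bounded away from $\pm e$, while its integral diverges.

\subsection{A penalised problem}
Fix functions $G_0,\dots,G_n$ on $\R^3$ with Lipschitz gradient, such that $G_k(x)\ge c|x|^2-C$ for some $c,C>0$. Given a datum $(\Lambda,s,\alpha)$, with $\alpha\in\Sigma_n$, we minimise
$$
J(\mu_0,\dots,\mu_n):=\frac12Q(\mu)+\sum_{k=0}^n\int G_k\,d\mu_k,\qquad\mu:=\sum_{k=0}^n\mu_k,
$$
over nonnegative measures $\mu_k$ of mass $\alpha_k$. The potential of $\mu$ is
\begin{equation}\label{Phi}
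\Phi(x):=\frac1{2\pi}\int_{\Sp}\int_\R|r|^{s-1}\widehat\mu(r\omega)e^{irx\cdot\omega}\,dr\,d\Lambda(\omega).
\end{equation}

\begin{lemma}\label{lem:pen}
The following statements hold.
\begin{enumerate}
\item[(a)] $J$ has a minimiser. The function $\widehat\mu(r\omega)$ is the same for all minimisers, $dr\,d\Lambda$-a.e., and
\begin{equation}\label{heat}
\frac1{2\pi}\int_{\Sp}\int_\R|r|^{s+1}|\widehat\mu(r\omega)|^2\,dr\,d\Lambda(\omega)\le C_G:=\max_k\|\Delta G_k\|_{L^\infty}.
\end{equation}
\item[(b)] The potential $\Phi$ of a minimiser is bounded and continuous, and $\supp\mu_k\subset\Gamma_k$, where $\Gamma_k$ is the compact set of minimum points of $\Phi+G_k$.
\item[(c)] Suppose that $\Gamma_k\subset O_k$ for every $k$, where the sets $O_k$ are open. Then the same inclusions hold for all data close to $(\Lambda,s,\alpha)$, with the weak$^*$ topology on $\Lambda$.
\end{enumerate}
\end{lemma}

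Estimate \eqref{heat} comes from comparison with the heat flow, a standard device (see, e.g., \cite{MMS}). It implies $L^2$ regularity in case \eqref{smooth}. For anisotropic Coulomb energies with a single confinement, that regularity was proved by another method in \cite{BX}.

\begin{proof}
(a) Smooth compactly supported densities have finite energy, and minimising sequences are tight. Narrow convergence implies locally uniform convergence of Fourier transforms, so $J$ is lower semicontinuous by Fatou's lemma. This gives existence. The uniqueness statement follows from the strict convexity of the squared $L^2$ norm.

Since $e^{t\Delta}G_k\le G_k+tC_G$, comparison with $(e^{t\Delta}\mu_k)_k$ yields
$$
\frac1{4\pi}\int_{\Sp}\int_\R|r|^{s-1}(1-e^{-2tr^2})|\widehat\mu(r\omega)|^2\,dr\,d\Lambda\le tC_G .
$$
Dividing by $t$ and letting $t\to0$ gives \eqref{heat}.

(b) By \eqref{heat} and the Cauchy--Schwarz inequality, for $R\ge1$,
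\begin{equation}\label{tail}
\int_{\Sp}\int_{|r|>R}|r|^{s-1}|\widehat\mu(r\omega)|\,dr\,d\Lambda\le C\big(C_G\Lambda(\Sp)\big)^{1/2}R^{-3/8}.
\end{equation}
As $|\widehat\mu|\le1$, the integral \eqref{Phi} converges absolutely, and $\Phi$ is bounded and continuous. For a competitor $(\nu_k)$ of finite energy, with sum $\nu$, Fubini's theorem gives
\begin{equation}\label{expand}
J((\nu_k))-J((\mu_k))=\frac12Q(\nu-\mu)+\sum_k\int(\Phi+G_k)\,d(\nu_k-\mu_k).
\end{equation}
Applying this to $\mu_k+t(\nu_k-\mu_k)$ and letting $t\to0$, we see that the last sum is nonnegative. Now take each $\nu_k$ smooth and concentrating at a point of $\Gamma_k$. This gives $\supp\mu_k\subset\Gamma_k$.

(c) Consider a sequence of data converging to $(\Lambda,s,\alpha)$, with minimisers $(\mu_k^l)$ and potentials $\Phi^l$. Comparison with smooth densities bounds the second moments. Along a subsequence, $\mu_k^l\to\bar\mu_k$ narrowly. The Fourier transforms converge locally uniformly, so $\bar\mu=\sum_k\bar\mu_k$ satisfies \eqref{heat}. By \eqref{tail}, the functions $\Phi^l$ are uniformly bounded and converge locally uniformly to the potential $\bar\Phi$ of $\bar\mu$.

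Therefore the sets $\Gamma_k^l$ are uniformly bounded, and their limit points minimise $\bar\Phi+G_k$. So do the points of $\supp\bar\mu_k$. Identity \eqref{expand}, written at $(\bar\mu_k)$, shows that $(\bar\mu_k)$ is a minimiser. Hence $\bar\Phi=\Phi$ by (a), and $\Gamma_k^l\subset O_k$ for large $l$.
\end{proof}

In case \eqref{atomic}, estimate \eqref{heat} says that $\pi_\omega\mu\in H^1(\R)$, and $\Phi(x)=\sum_\omega w_\omega(\pi_\omega\mu)(x\cdot\omega)$.

\subsection{The directions}
We write $x=(x',z)\in\R^2\times\R$, and use $n+2$ families of seven vectors, indexed by $i\in\{a,b,1,\dots,n\}$:
$$
\omega_{ij}:=(e_{ij},\tau_i),\qquad e_{ij}:=\big(\cos(\phi_i+\tfrac{2\pi j}7),\,\sin(\phi_i+\tfrac{2\pi j}7)\big),\qquad j=1,\dots,7 .
$$
The angles $\phi_i$ are distinct modulo $\pi/7$, so no two of the vectors $e_{ij}$ are parallel. We take
$$
\tau_a=\frac{\sqrt7}3,\qquad\tau_b=\frac13,\qquad\tau_k=\frac1{z_k}\quad(k=1,\dots,n),
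$$
where the heights $z_1<\dots<z_n$ will be close to $1$. The droplets will form near $y_k:=(0,z_k)$. For a function $g$ of one variable set
$$
S_ig(x):=\frac17\sum_{j=1}^7g(x\cdot\omega_{ij}),\qquad S_0g(x):=g(z).
$$
We also need the compact polytope
$$
\Pi:=\{x\in\R^3:\ |x\cdot\omega_{ij}|\le1\ \text{ for } i=a,b \text{ and all } j\}.
$$

\subsection{The effective potential}
Let $\mathcal X$ be the space of odd polynomials of degree at most five, and let
$$
Tf:=\tau_a^{-1}S_af-\tau_b^{-1}S_bf,\qquad f\in\mathcal X .
$$
For trigonometric polynomials of degree at most six, averaging over seven equispaced angles is the same as averaging over the circle. This gives
\begin{equation}\label{T}
Tt=0,\qquad Tt^3=\tfrac23z^3,\qquad Tt^5=\tfrac23z^3\big(\tfrac89z^2+5|x'|^2\big).
\end{equation}
Let $P_3=\frac12(5t^3-3t)$ and $P_5=\frac18(63t^5-70t^3+15t)$ be the Legendre polynomials, let $\beta:=\tau_a^{-2}+\tau_b^{-2}=\frac{72}7$, and define
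$$
K(x,y):=\frac1\beta\Big(\frac72\,TP_3(x)\,TP_3(y)+\frac{11}2\,TP_5(x)\,TP_5(y)\Big).
$$
By orthogonality, for $f\in\mathcal X$ and a compactly supported measure $\sigma$,
\begin{equation}\label{repr}
\beta\int_{-1}^1Pf\,dt=\int TP\,d\sigma\ \text{ for all }P\in\mathcal X\qquad\Longrightarrow\qquad Tf=\int K(\cdot,y)\,d\sigma(y).
\end{equation}
On the vertical axis, \eqref{T} gives $TP_3=\frac53z^3$ and $TP_5=\frac76z^3(4z^2-5)$. Hence
\begin{equation}\label{axis}
K\big((0,z),(0,1)\big)=\beta^{-2}\big(485z^3-308z^5\big).
\end{equation}
The derivative at $z=1$ is $-85\beta^{-2}<0$. This is the outward force on which the construction rests. We balance it by means of the convex function
$$
H(x):=\gamma_0z^2+\sum_{k=1}^n\gamma_k\,S_k\big[(t^2-1)^+\big](x).
$$

\begin{lemma}\label{lem:trap}
There are heights $z_1<\dots<z_n$, constants $\gamma_0,\dots,\gamma_n>0$, and $\delta>0$ with the following properties. The balls $\overline B_{2\delta}(y_k)$ are disjoint and contained in $\Pi^\circ\cap\{z>\frac12\}$. Moreover, whenever $\sigma_l$ is a probability measure on $\overline B_{2\delta}(y_l)$ for $l=1,\dots,n$, the point $y_k$ is the only minimum point in $\overline B_{2\delta}(y_k)$ of
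\begin{equation}\label{eff}
H+\sum_{l=1}^n\int K(\cdot,y)\,d\sigma_l(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(u):=\sum_lK((0,\sqrt u),y_l)$. By \eqref{axis}, if all the heights were equal to $1$, then $\varphi'(1)$ and $\varphi''(1)$ would be negative. We choose $z_1<\dots<z_n$ so close to $1$ that $y_k\in\Pi^\circ\cap\{z>\frac12\}$ and
$$
0<-\varphi'(z_1^2)<\dots<-\varphi'(z_n^2).
$$
We can then find positive constants $\gamma_0,\dots,\gamma_n$ such that
$$
\gamma_0+\sum_{1\le l<k}\frac{\gamma_l}{z_l^2}<-\varphi'(z_k^2)<\gamma_0+\sum_{1\le l\le k}\frac{\gamma_l}{z_l^2},\qquad k=1,\dots,n .
$$

Let $v_*$ be the function \eqref{eff} for $\sigma_l=\delta_{y_l}$. The difference $v_*-\gamma_kS_k[(t^2-1)^+]$ is smooth near $y_k$, and invariant under the rotation by $2\pi/7$ about the vertical axis. So its gradient at $y_k$ is vertical. By the inequalities above it equals $(0,-2\theta\gamma_k/z_k)$ for some $\theta\in(0,1)$.

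Put $t_j:=(x-y_k)\cdot\omega_{kj}$. Then $x\cdot\omega_{kj}=1+t_j$ and $\frac17\sum_jt_j=(z-z_k)/z_k$. Since $((1+t)^2-1)^+\ge2t^+$, for $x$ near $y_k$ we obtain
$$
v_*(x)-v_*(y_k)\ge\frac{2\gamma_k}7\sum_j(t_j^+-\theta t_j)-C|x-y_k|^2\ge c|x-y_k|,
$$
with $c>0$. Here we used that $t^+-\theta t\ge\min\{\theta,1-\theta\}|t|$ and that the vectors $\omega_{kj}$ span $\R^3$. For general $\sigma_l$, the function \eqref{eff} differs from $v_*$ by a polynomial whose gradient is at most $C\delta$ on $\Pi$. It suffices to take $\delta$ small.
\end{proof}

The numbers $z_k$, $\gamma_k$ and $\delta$ are fixed from now on.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The degenerate model}
For small $h>0$ set $\e:=h^{5/2}$, and let $\mu^*$ be the uniform probability measure on
$$
E_h:=\{|x'|^2+z^2/h^2\le1\}.
$$
From now on the index $i$ also takes the value $0$, which stands for the single vector $(0,0,1)$. The projection of $\mu^*$ along any vector of the $i$th family has density $p_i^+$, where
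$$
p_i(t):=\frac3{4\ell_i^3}(\ell_i^2-t^2),\qquad\ell_0:=h,\qquad\ell_i:=\sqrt{1+h^2\tau_i^2}\quad(i\ne0),
$$
and $p_i=p_i^+-p_i^-$. We take $Q$ as in \eqref{atomic}, giving to the $i$th family the total weight $w_i$, equally divided among its vectors:
$$
w_a=w_b=1,\qquad w_k=\tfrac43\gamma_k\e\quad(k=1,\dots,n),\qquad w_0=\tfrac43\gamma_0\e h^3 .
$$
The masses are $\alpha_k=\e$ for $k\ge1$ and $\alpha_0=1-n\e$. The function $q:=-\sum_iw_iS_ip_i$ is a positive definite quadratic form plus a constant. We take $G_k:=q+\e U_k$, where
$$
U_0(x):=L\big((|z|-\delta_0)^+\big)^2,\qquad U_k(x):=L\big((|x-y_k|-\delta)^+\big)^2\quad(k\ge1).
$$

\begin{prop}\label{prop:deg}
There are $\delta_0\in(0,\frac14)$, $L>0$ and $h>0$ such that $\Gamma_0\subset\{|z|<\delta_0\}$ and $\Gamma_k\subset B_\delta(y_k)$ for $k=1,\dots,n$.
\end{prop}

\begin{proof}
We let $h\to0$ along a sequence, and pass to subsequences without relabelling. The parameters $\delta_0$ and $L$ are arbitrary until Step~4. We assume $h<\delta_0$. The constants in Step~1 do not depend on $h$, $\delta_0$ or $L$.

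Let $(\mu_k)$ be a minimiser. The problem is invariant under the rotation by $2\pi/7$ about the vertical axis. By Lemma~\ref{lem:pen}(a), the projections of $\mu$ along the vectors of the $i$th family therefore all have the same continuous density $A_i\ge0$. Set
$$
g_i:=A_i-p_i^+,\qquad F_i:=\frac{w_i}\e(A_i-p_i)=\frac{w_i}\e(g_i+p_i^-),\qquad v:=\frac{\Phi+q}\e=\sum_iS_iF_i,
$$
and $c_k:=\min(v+U_k)$. Then $\Gamma_k=\{v+U_k=c_k\}$.

\smallskip\noindent
\textbf{Step 1: Energy estimates.}
Up to an additive constant,
$$
J=\sum_iw_i\Big(\frac12\|g_i\|_{L^2}^2+\int p_i^-A_i\,dt\Big)+\e\sum_k\int U_k\,d\mu_k .
$$
We compare with $(\alpha_0\mu^*,\e\sigma_1,\dots,\e\sigma_n)$, where $\sigma_k$ is the uniform probability measure on $B_\delta(y_k)$. For this competitor the penalisation vanishes, $\|g_i\|^2_{L^2}\le C\e^2$ for $i\ne0$, and $\|g_0\|^2_{L^2}\le C\e^2/h$. Its integral $\int p_i^-A_i$ vanishes for $i=a,b$, is at most $C\e$ for $i=1,\dots,n$, and is at most $C\e h^{-3}$ for $i=0$. Thus the right-hand side above is at most $C\e^2$ for the minimiser, and so
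\begin{align}
&\|g_i\|_{L^2}\le C\e,\qquad\int p_i^-A_i\,dt\le C\e^2&&(i=a,b),\label{E1}\\
&\|g_k\|_{L^2}^2\le C\e&&(k=1,\dots,n),\label{E2}\\
&\|g_0\|_{L^2}^2\le C\e h^{-3},\qquad\int(z^2-h^2)^+d\mu\le C\e.\label{E3}
\end{align}
For $i=a,b$ and fixed $\eta>0$, \eqref{E1} bounds the integral of $|g_i|$ over $1<|t|<1+\eta$ by $C\e\sqrt\eta$, and that over $|t|>1+\eta$ by $C_\eta\e^2$. Hence
\begin{equation}\label{out}
\int_{|t|>1}|g_i|\,dt=o(\e)\qquad(i=a,b).
\end{equation}
By \eqref{E3} we also have
\begin{equation}\label{F0}
\int|S_0F_0|\,d\mu^*\le Ch^3\|g_0\|_{L^2}\|p_0^+\|_{L^2}\le Ch\sqrt\e=Ch^{9/4}.
\end{equation}

These bounds give $|\int v\,d\mu^*|\le C$, and $c_k\le\int v\,d\sigma_k\le C$ for $k\ge1$. Moreover
$$
\int v\,d(\mu-\mu^*)=\sum_i\frac{w_i}\e\Big(\|g_i\|^2_{L^2}+\int p_i^-A_i\,dt\Big)\ge0 .
$$
Since $v\ge c_0$ on $E_h$ and $v\le c_k$ on $\supp\mu_k$, it follows that
$$
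c_0\le\int v\,d\mu^*\le\int v\,d\mu\le(1-n\e)c_0+C\e .
$$
Therefore $|c_0|\le C$ and $\int|v-c_0|\,d\mu^*\le C\e$. Setting $u:=\sum_{i\neq0}S_iF_i$ and using \eqref{F0}, we conclude that
\begin{equation}\label{slab}
\int|u-c_0|\,d\mu^*\le Ch^{9/4}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: The limit profiles.}
On $(-1,1)$ we have $F_i=w_ig_i/\e$ for $i\ne0$. By \eqref{E1}--\eqref{E2} we may assume that $F_i\rightharpoonup f_i$ in $L^2(-1,1)$ for $i\ne0$, with $f_1=\dots=f_n=0$, and that $c_0\to\bar c$. We claim that
\begin{equation}\label{profiles}
\bar c=0,\qquad f_a=\frac f{\tau_a},\qquad f_b=-\frac f{\tau_b}\qquad\text{for some }f\in\mathcal X .
\end{equation}

Let $D\subset\R^2$ be the open unit disc, and let $\zeta\in C_c^\infty(D)$. Denote by $\zeta_{ij}\in C_c^\infty(-1,1)$ the projection of $\zeta$ along $e_{ij}$. Then
$$
\Theta(z):=\int\big(u(x',z)-c_0\big)\zeta(x')\,dx'=\frac17\sum_{i\ne0}\sum_j\int F_i(t)\zeta_{ij}(t-\tau_iz)\,dt-c_0\int\zeta\,dx' .
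$$
The second expression shows that $|\Theta'''|\le C_\zeta$ on a neighbourhood of $0$ independent of $h$. Choose $\eta>0$, independent of $h$, such that $\supp\zeta\times(-\eta h,\eta h)\subset E_h$. By \eqref{slab}, the mean of $|\Theta|$ over $(-\eta h,\eta h)$ is $O(h^{9/4})$. By Taylor's formula and the equivalence of norms on quadratic polynomials,
$$
h^m|\Theta^{(m)}(0)|=O(h^{9/4}),\qquad m=0,1,2 .
$$
So these three derivatives tend to zero. Thus, in the sense of distributions in $D$,
\begin{equation}\label{rel}
\frac17\sum_{i=a,b}\tau_i^m\sum_jf_i^{(m)}(x'\cdot e_{ij})=\begin{cases}\bar c&\text{for }m=0,\\0&\text{for }m=1,2.\end{cases}
\end{equation}

We now use a classical argument on ridge functions (see \cite{Pi}). Fix one of the fourteen vectors in \eqref{rel}, and differentiate the relation for $m=0$ once in the direction orthogonal to each of the other thirteen. This gives $f_i^{(13)}=0$. Hence $f_a=\sum a_lt^l$ and $f_b=\sum b_lt^l$ are polynomials, and \eqref{rel} holds on $\R^2$, degree by degree.

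Let $l\ge2$ be even. Averaging over the unit circle the relations for $m=0$ and $m=2$, we get $a_l+b_l=0=\tau_a^2a_l+\tau_b^2b_l$. So $a_l=b_l=0$. For odd $l$, averaging the relation for $m=1$ gives $\tau_aa_l+\tau_bb_l=0$. For odd $l\ge7$, the Fourier expansion of $\cos^l\phi$ contains $\cos7\phi$ with a positive coefficient. The relation for $m=0$ then gives
$$
a_l\cos7(\phi-\phi_a)+b_l\cos7(\phi-\phi_b)=0\qquad\text{for all }\phi,
$$
and so $a_l=b_l=0$, because $7(\phi_a-\phi_b)\notin\pi\mathbb Z$. Finally, $\int_\R g_i=0$ and \eqref{out} imply $\int_{-1}^1f_i=0$. Thus $a_0=b_0=\bar c=0$, and \eqref{profiles} is proved.

By \eqref{E1} and \eqref{T} there is $C_*>0$, independent of $\delta_0$ and $L$, such that
\begin{equation}\label{Cstar}
|Tf(x)|\le C_*|z|^3\qquad\text{on }\Pi .
\end{equation}

\smallskip\noindent
\textbf{Step 3: A pointwise lower bound.}
We show that there is $\eta>0$ such that, for every $i\neq0$,
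\begin{equation}\label{oneside}
F_i(t)\ge f_i(t)-o(1)\qquad\text{uniformly for }|t|\le1+\eta,
\end{equation}
where $f_i$ is extended as a polynomial.

Since $\int A_0=1$, there is $z_h\in[-h,h]$ with $A_0(z_h)\le1/(2h)$, and hence $F_0(z_h)\le Ch^2$. At this height $U_0=0$, so
\begin{equation}\label{plane}
u(x',z_h)\ge c_0-Ch^2=o(1)\qquad\text{for every }x'\in\R^2 .
\end{equation}
Fix $i\ne0$ and $|t|\le1+\eta$, and consider the segment
$$
x'=(t-\tau_iz_h)e_{i1}+\lambda e_{i1}^\perp,\qquad z=z_h,\qquad|\lambda|\le\eta .
$$
On it $x\cdot\omega_{i1}=t$. For every other pair $(i',j)$ we have $|e_{i1}\cdot e_{i'j}|<1$. Therefore $x\cdot\omega_{i'j}$ is an affine function of $\lambda$ with fixed nonzero slope, and it takes values in $(-1,1)$ if $\eta$ and $h$ are small.

So the mean of $F_{i'}(x\cdot\omega_{i'j})$ over the segment is the mean of $F_{i'}$ over a subinterval of $(-1,1)$ of fixed length. Weak convergence in $L^2$ gives uniform convergence of primitives, so these means converge uniformly in $t$. Averaging \eqref{plane} over the segment yields
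$$
F_i(t)\ge-\sum_{(i',j)\ne(i,1)}\frac1{2\eta}\int_{-\eta}^\eta f_{i'}\big((te_{i1}+\lambda e_{i1}^\perp)\cdot e_{i'j}\big)\,d\lambda-o(1)=f_i(t)-o(1).
$$
The last equality is \eqref{rel} for $m=0$. This proves \eqref{oneside}.

Since $A_i\ge0$, we also have $F_i\ge w_ip_i^-/\e$ for $|t|\ge\ell_i$, and $F_0(z)\ge\gamma_0(z^2-h^2)$ everywhere. In particular all the $F_i$ are bounded below on $\R$, uniformly in $h$. With $\bar v:=Tf+H$, these bounds give
\begin{equation}\label{liminf}
\begin{aligned}
&\liminf v(x_h)\ge\bar v(x)&&\text{if }x_h\to x\in\Pi,\\
&v(x_h)\to+\infty&&\text{if }\inf_h\operatorname{dist}(x_h,\Pi)>0 .
\end{aligned}
\end{equation}

\smallskip\noindent
\textbf{Step 4: Localisation of the sets $\Gamma_k$.}
Let $\sigma$ be a bounded probability density supported in $\Pi$. By Step~2, \eqref{E2} and \eqref{E3}, we have $\int v\,d\sigma\to\int\bar v\,d\sigma$. Taking $\sigma$ concentrated near $y_k$, we find $\limsup c_k\le\bar v(y_k)$ for $k\ge1$. With $y_0:=0$ this also holds for $k=0$, since $c_0\to0$.

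By \eqref{liminf}, the sets $\Gamma_k$ are then uniformly bounded for small $h$, and every limit point $x$ of $\Gamma_k$ as $h\to0$ satisfies
\begin{equation}\label{limitpt}
x\in\Pi,\qquad\bar v(x)+U_k(x)\le\bar v(y_k).
\end{equation}
We now specify $\delta_0\in(0,\frac14)$ and $L$ by requiring
$$
4C_*\delta_0\le\gamma_0,\qquad L\min\{\delta_0,\delta\}^2>2\max_\Pi\big(C_*|z|^3+H\big).
$$
This is legitimate because $C_*$ does not depend on them. By \eqref{Cstar} and \eqref{limitpt}, the limit points of $\Gamma_k$ lie in $B_{2\delta}(y_k)$ for $k\ge1$, and those of $\Gamma_0$ lie in $\Pi\cap\{|z|\le2\delta_0\}$. On the latter set $\bar v\ge\frac12\gamma_0z^2$. Using \eqref{limitpt} again, we get
\begin{equation}\label{flat}
\max_{\Gamma_0}|z|\to0 .
\end{equation}

\smallskip\noindent
\textbf{Step 5: Conclusion.}
We may assume that $\mu_k/\e\to\bar\sigma_k$ narrowly for $k\geq1$, where $\bar\sigma_k$ is a probability measure on $\overline B_{2\delta}(y_k)$. Let $P\in\mathcal X$. The supports of the measures are uniformly bounded, so \eqref{out} and \eqref{profiles} give
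\begin{equation}\label{moment}
\frac1\e\int TP\,d(\mu-\mu^*)=\frac1\e\int_\R P\Big(\frac{g_a}{\tau_a}-\frac{g_b}{\tau_b}\Big)dt\ \longrightarrow\ \beta\int_{-1}^1Pf\,dt .
\end{equation}
On these supports $|TP|\le C|z|^3$, by \eqref{T}. Moreover $|z|^3\le8h^3+2|z|(z^2-h^2)^+$. By \eqref{E3} and \eqref{flat},
$$
\int|z|^3\,d(\mu_0+\mu^*)\le9h^3+C\e\max_{\Gamma_0}|z|=o(\e).
$$
Thus the left-hand side of \eqref{moment} tends to $\sum_{k\ge1}\int TP\,d\bar\sigma_k$. By \eqref{repr}, $\bar v$ is the function \eqref{eff} with $\sigma_l=\bar\sigma_l$. Lemma~\ref{lem:trap} and \eqref{limitpt} now show that $y_k$ is the only limit point of $\Gamma_k$, for $k\ge1$. Together with \eqref{flat}, this proves the proposition for all small $h$ in the subsequence.
\end{proof}

\subsection{The non-degenerate case: Proof of Theorem~\ref{main}}
Fix the model given by Proposition~\ref{prop:deg}. Write $q(x)=\frac12|Bx|^2+\text{const}$, with $B$ symmetric and positive definite, and push all measures forward by $B$. Since $x\cdot\omega=Bx\cdot B^{-1}\omega$, the energy $Q$ is still of the form \eqref{atomic}, with $7n+15$ vectors. After dropping the constant and renaming the penalisations,
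$$
G_k=\tfrac12|x|^2+U_k,\qquad U_k\ge0,\qquad U_k=0\text{ on }O_k,\qquad\Gamma_k\subset O_k .
$$
Here the disjoint open sets $O_k$ are the images under $B$ of $\{|z|<\delta_0\}$ and of the balls $B_\delta(y_k)$.

By Lemma~\ref{lem:pen}(c) and the approximation after \eqref{atomic}, we can choose the matrices $M_j$ so that the inclusions $\Gamma_k\subset O_k$ hold for the measure $\Lambda$ in \eqref{smooth} with $s=1$. That measure depends continuously on $s$. By Lemma~\ref{lem:pen}(c) again, the inclusions hold for all $s\in[1,s_0)$ and $\alpha\in\mathcal S$, for suitable $s_0$ and $\mathcal S$. Fix such $s$ and $\alpha$, let $(\mu_k)$ be a minimiser of $J$, and let $\mu$ be the sum.

Property (i) follows from Lemma~\ref{lem:pen}(b). Since $\Lambda$ has a positive density, $\mu$ is unique, and so is $\mu_k=\mu|_{O_k}$.

For (ii), let $r:=\min_k\operatorname{dist}(\Gamma_k,\R^3\setminus O_k)>0$. If $d_\infty(\nu,\mu)<r$, then $\nu(O_k)=\alpha_k$ for all $k$. The restrictions $\nu_k:=\nu|_{O_k}$ are therefore admissible for $J$, and their penalisation vanishes. If $\nu\ne\mu$, uniqueness gives
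$$
I(\nu)=2J((\nu_k))>2J((\mu_k))=I(\mu).
$$

For (iii), \eqref{heat} gives $\int|\xi|^{s-1}|\widehat\mu|^2d\xi<\infty$. As $s\ge1$ and $|\widehat\mu|\le1$, we have $\mu\in L^2$. Since $W\in L^2_{\rm loc}$, $\nabla W\in L^1_{\rm loc}$, and $\mu$ has compact support, $W*\mu$ belongs to $C^0\cap H^1_{\rm loc}$. Polarising \eqref{smooth} against smooth densities shows that $W*\mu=\Phi$. Thus $V_\mu=\Phi+G_k$ is constant on $\Gamma_k$. The gradient of a Sobolev function vanishes a.e.\ on each level set, so $\nabla V_\mu=0$ $\mu$-a.e. \qed

\subsection{The particle system: Proof of Theorem~\ref{main2}}
Assign to each particle a label $k(i)\in\{0,\dots,n\}$, in such a way that the proportion of label $k$ tends to $\alpha_k$ as $N\to\infty$. Let
$$
J_N(X):=\frac1{2N^2}\sum_{i\ne j}W(X_i-X_j)+\frac1N\sum_iG_{k(i)}(X_i),\qquad\mathcal O_N:=\prod_iO_{k(i)} .
$$
The sublevel sets of $J_N$ are compact and contain no collisions. In $\mathcal O_N$, system \eqref{ode} reads $\dot X=-N\nabla J_N(X)$.

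\smallskip\noindent
\textbf{Step 1: Almost minimisers converge to $\mu$.}
Sampling the particles independently with laws $\mu_{k(i)}/\alpha_{k(i)}$ shows that $\limsup_N\min J_N\le\min J$. Suppose that $J_N(X^N)\le\min J_N+1/N$. The empirical measures $\nu^N$ are tight, and for every $R>0$
$$
\frac1{N^2}\sum_{i\ne j}W(X_i^N-X_j^N)\ge\iint\min\{W(x-y),R\}\,d\nu^Nd\nu^N-\frac RN .
$$
Letting $N\to\infty$ and then $R\to\infty$, we see that every limit of the labelled empirical measures minimises $J$. By uniqueness, $\nu^N\to\mu$.

\smallskip\noindent
\textbf{Step 2: For large $N$ all minimisers of $J_N$ lie in $\mathcal O_N$.}
Otherwise there are $k$ and, along a subsequence, minimisers $X^N$ having a particle $X_i^N\notin O_k$ with label $k$, where $i$ may depend on $N$. This particle is a minimum point of
$$
y\mapsto\frac1N\sum_{j\ne i}W(y-X_j^N)+G_k(y).
$$
The minimum value is at most the mean of this function with respect to $\mu_k/\alpha_k$. Since $W*\mu_k$ is bounded and continuous, Step~1 shows that this mean tends to
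$$
\frac1{\alpha_k}\int(\Phi+G_k)\,d\mu_k=\min(\Phi+G_k).
$$
Hence the points $X_i^N$ are bounded, and a subsequence converges to some $x\notin O_k$. Truncating $W$ as in Step~1 gives $\Phi(x)+G_k(x)\le\min(\Phi+G_k)$. So $x\in\Gamma_k\subset O_k$, a contradiction.

\smallskip\noindent
\textbf{Step 3: Conclusion.}
By Step~2 and compactness, there is $\eta_N\in(0,1/N)$ such that the open set
$$
\mathcal B_N:=\{J_N<\min J_N+\eta_N\}
$$
has compact closure in $\mathcal O_N$. As long as a solution of \eqref{ode} is in $\mathcal O_N$, the function $J_N$ does not increase along it. So a solution starting in $\mathcal B_N$ stays there and is global. The last assertion follows from Step~1. \qed

\section{Further results}\label{sec:further}

In this section $W$ and $\mu$ are as in Theorem~\ref{main}. The shape optimisation problem in \cite{CMS} is solved through its relaxation to the class
$$
\mathcal A_{m,1}:=\Big\{\rho\in L^1(\R^3):\ 0\le\rho\le1,\ \int\rho\,dx=m\Big\}.
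$$
For $s=1$ the global minimiser in this class is supported on an ellipsoid, whatever the mass. The metastable states survive the density constraint when the mass is small.

\begin{prop}[The relaxed shape optimisation problem]
For every sufficiently small $m>0$, the energy $\mathcal I$ has a $d_\infty$-local minimiser in $\mathcal A_{m,1}$ whose support has at least $n+1$ connected components.
\end{prop}

\begin{proof}
Minimise $J$ under the additional constraint that each component has density at most $1/m$. A minimiser $(\mu_k^m)$ exists and satisfies \eqref{heat}, because the constraint is closed under narrow convergence and preserved by the heat flow. For fixed $t>0$, the competitor $(e^{t\Delta}\mu_k)$ is admissible for small $m$, and has energy at most $\min J+tC_G$. Hence $\mu_k^m\to\mu_k$ as $m\to0$. By \eqref{tail}, the potentials $\Phi^m$ are uniformly bounded and converge locally uniformly to $\Phi$.

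Choose open sets $O_k'$ with $\Gamma_k\subset O_k'\Subset O_k$. There are nonempty open sets $Z_k\subset O_k'$ such that, for all small $m$,
$$
\sup_{Z_k}(\Phi^m+G_k)<\inf_{\R^3\setminus O_k'}(\Phi^m+G_k).
$$
If $m<|Z_k|$, then $\mu_k^m<1/m$ on a subset of $Z_k$ of positive measure. By \eqref{expand}, moving a small amount of mass there from outside $O_k'$ would lower $J$. So $\mu_k^m$ is concentrated on $O_k'$. As in the proof of Theorem~\ref{main}(ii), the sum $\mu^m$ is a local minimiser of $I$ among probability densities bounded by $1/m$. By the observation following Theorem~\ref{main}, $\rho:=m\mu^m$ has the required properties.
\end{proof}

\begin{remark}[Failure of energy--dissipation inequalities]
There is no continuous function $\vartheta$ with $\vartheta(0)=0$ such that
$$
I(\nu)-\min I\le\vartheta\Big(\int|\nabla V_\nu|^2\,d\nu\Big)
$$
for all smooth, compactly supported probability densities $\nu$. Indeed, let $\nu_\eta$ be the mollifications of $\mu$ by an even kernel. Then $\nabla V_{\nu_\eta}$ is the mollification of $\nabla V_\mu$, which belongs to $L^4_{\rm loc}$ because $\nabla W\in L^{4/3}_{\rm loc}$. Since $\nu_\eta\to\mu$ in $L^2$, the integral on the right tends to zero, while $I(\nu_\eta)\to I(\mu)>\min I$.
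\end{remark}

\begin{remark}[Minimising movements]
For $x\in\supp\mu_k$ we have $V_\mu\ge V_\mu(x)$ on $O_k$, and $V_\mu\ge0$ everywhere. Hence $V_\mu(y)-V_\mu(x)\ge-C|x-y|^2$ for all $x\in\supp\mu$ and $y\in\R^3$. Integrating against an optimal plan gives
$$
I(\nu)-I(\mu)\ge Q(\nu-\mu)-2C\,d_2^2(\nu,\mu),
$$
where $d_2$ is the quadratic Wasserstein distance. So, for every small time step, the minimising movement scheme for \eqref{pde} started at $\mu$ never leaves $\mu$, although the scheme allows mass to jump.
\end{remark}

\begin{remark}[What is not proved]
The potentials constructed here are strongly anisotropic, and the proof does not estimate how much anisotropy is needed. It does not show that the densities in Theorem~\ref{main} are bounded, and it does not produce locally minimising \emph{sets} above the critical mass of \cite{CMS}. The construction does not apply to the planar logarithmic energy, for which we leave the corresponding question open.
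\end{remark}

\begin{thebibliography}{99}

\bibitem{BCLR} D.~Balagu\'e, J.A.~Carrillo, T.~Laurent, G.~Raoul, Dimensionality of local minimizers of the interaction energy, \emph{Arch. Ration. Mech. Anal.} 209 (2013).

\bibitem{BLL} A.L.~Bertozzi, T.~Laurent, F.~L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, \emph{Math. Models Methods Appl. Sci.} 22 (2012).

\bibitem{BX} T.~Bullion-Gauthier, K.~Xiao, $L^2$-regularity of minimizers of anisotropic interaction functionals, arXiv:2609.19181.

\bibitem{CGPS} J.A.~Carrillo, R.~Guimar\~aes, D.~Padilla-Garza, R.~Shu, A variational approach to an anisotropic nonlocal porous medium equation with drift, arXiv:2611.24677.

\bibitem{CSrad} J.A.~Carrillo, R.~Shu, From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials, \emph{Calc. Var. Partial Differential Equations} 62 (2023), arXiv:2107.05079.

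\bibitem{CS2d} J.A.~Carrillo, R.~Shu, Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D, \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{CS3d} J.A.~Carrillo, R.~Shu, Minimizers of 3D anisotropic interaction energies, arXiv:2206.14054.

\bibitem{CMS} R.~Cristoferi, M.G.~Mora, L.~Scardia, Shape optimisation for nonlocal anisotropic energies, arXiv:2401.14485.

\bibitem{FMMRSV} R.L.~Frank, J.~Mateu, M.G.~Mora, L.~Rondi, L.~Scardia, J.~Verdera, Explicit minimisers for anisotropic Riesz energies, arXiv:2504.11644.

\bibitem{La} N.S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{MMRSV} J.~Mateu, M.G.~Mora, L.~Rondi, L.~Scardia, J.~Verdera, Explicit minimisers for anisotropic Coulomb energies in 3D, \emph{Adv. Math.} 434 (2023), arXiv:2210.06797.

\bibitem{MMS} D.~Matthes, R.J.~McCann, G.~Savar\'e, A family of nonlinear fourth order equations of gradient flow type, \emph{Comm. Partial Differential Equations} 34 (2009).

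\bibitem{Pi} A.~Pinkus, \emph{Ridge Functions}, Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
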